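\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\codim}{\operatorname{codim}}

\title{Hypersurfaces with the largest families of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X\subset\PP^n_\CC$ be a hypersurface of degree $d\ge n-s$ whose
singular locus has dimension $s\ge-1$. A family of lines on $X$ has
dimension at most $n+s-2$. We prove a structure theorem for the
families attaining this bound. In particular, a nodal hypersurface
violates the de Jong--Debarre or Beheshti--Starr bound only if it
contains a linear space of dimension $n/2$. We also prove the two
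conjectures of Landsberg--Tommasi on singular hypersurfaces with too
many lines.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\CC$, and varieties are irreducible. Let $V=\CC^{n+1}$
with $n\ge2$, and let $X\subset\PP(V)$ be defined by any nonzero form
$F$ of degree $d\ge2$. Write $\Sigma$ for the common zero set of the
partial derivatives of $F$. Put $s=\dim\Sigma$, with
$\dim\emptyset=-1$.

A \emph{family of lines} is a closed subvariety $S$ of the Fano scheme
$F_1(X)$. Throughout, $Y$ is the union of its lines, and
\[
 m=\dim S,\qquad y=\dim Y,\qquad r=n-y.
\]
For $x\in Y$, let $C_x$ be the union of the lines of $S$ through $x$.

For smooth $X$, Yu \cite{Yu} proved that $m\le\max\{2y-d-1,n-3\}$.
This settled the de Jong--Debarre conjecture \cite{Debarre} and the
Beheshti--Starr question \cite{B05} for lines, after partial results
including those of Beheshti--Riedl \cite{BR}. The following stronger
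conjecture is left open in \cite{Yu}.

\begin{conj}[Landsberg--Tommasi {\cite[Conjecture~1.1]{LT}}]\label{conj:LT}
Suppose $d\ge n$, and let $S$ be a component of $F_1(X)$ of maximal
dimension. If $m\ge n-2$, then $C_x$ meets $\Sigma$ for every $x\in Y$.
\end{conj}

Their Conjecture~1.3 predicts the same conclusion for a component with
$m=n-2$ and $\codim_XY\ge n-d\ge0$, under a reducedness assumption.
Both conjectures are cases of our first result.

\begin{thm}\label{thm:meet}
If $m\ge2y-d$ and $m\ge n-2$, then
\[
 \dim(C_x\cap\Sigma)\ge m-n+2\qquad\text{for every }x\in Y.
\]
In particular, every family satisfies $m\le\max\{2y-d-1,\,n+s-2\}$.
\end{thm}

Call $S$ \emph{extremal} if $m=n+s-2$ and $m\ge2y-d$. The second
condition is automatic when $d\ge n-s$. If $X$ has isolated
singularities and $d\ge n$, the extremal families are exactly those
that violate the bound $n-3$. If $X$ is smooth and $d\ge n+1$, they are
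the families that attain it.

Our main theorem describes them. Recall that the \emph{vertex} of $Y$
is the linear space of points $p$ whose join with $Y$ equals $Y$.

\begin{thm}\label{thm:main}
Let $S$ be extremal. Let $\Lambda$ be the linear span of $Y$, of
codimension $q$ in $\PP^n$, and let $\Pi$ be the vertex of $Y$. Then
\[
 \dim\Pi=q+s,
\]
and one of the following holds.
\begin{enumerate}[(i)]
\item $Y=\Lambda$ has dimension $(n+s)/2$, and $S$ consists of all its
lines.
\item $Y=X\cap\Lambda$ is a cone with vertex $\Pi\neq\emptyset$ over a
smooth hypersurface, and $S$ consists of the lines of $Y$ meeting $\Pi$.
\item $X\cap\Lambda$ is a hypersurface in $\Lambda$, singular along
$\Pi$. For a general complement $\Lambda_0$ of $\Pi$ in $\Lambda$, the
hypersurface $X_0=X\cap\Lambda_0$ is smooth and carries an extremal
family $S_0$. The variety swept out by $S_0$ spans $\Lambda_0$ and is
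not a cone. The family $S$ is the closure of the set of all lines of
$\Lambda$ that project from $\Pi$ onto members of $S_0$.
\end{enumerate}
\end{thm}

Thus, apart from the explicit cases (i) and (ii), all extremal families
are built from nondegenerate extremal families on smooth hypersurfaces.
The theorem also has content for smooth $X$: an extremal family then
sweeps out a cone if and only if it lies in a hyperplane.

For singular $X$, cases (ii) and (iii) force bad singularities. The
\emph{\L ojasiewicz exponent} $\theta_p$ at $p\in\Sigma$ is the infimum
of the numbers $\theta$ such that
\[
 |dF_z|\ge c\cdot\operatorname{dist}(z,\Sigma)^{\theta}
\]
for some $c>0$ and all $z$ near $p$ in an affine chart. A node has
$\theta_p=1$, and an ordinary $\nu$-fold point has $\theta_p=\nu-1$.
At any isolated singularity, $\theta_p$ is at most the Tjurina number.

\begin{thm}\label{thm:mild}
Suppose $s\ge0$, and $\theta_p<d-1$ on a dense Zariski open subset of
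each $s$-dimensional component of $\Sigma$. Then every extremal family
is the family of lines in a linear space of dimension $(n+s)/2$
contained in $X$.
\end{thm}

The hypothesis is sharp, since a cone over a smooth hypersurface has
$\theta_p=d-1$.

\begin{cor}\label{cor:nodal}
Let $d\ge n\ge3$. Suppose every singular point of $X$ is a node or, more
generally, an isolated singularity with $\theta_p<d-1$.
\begin{enumerate}[(i)]
\item Every component of $F_1(X)$ has dimension at most $n-3$, except
for the Grassmannians of lines of the linear spaces
$\PP^{n/2}\subset X$.
\item If $d=n$, then $F_1(X)$ has the expected dimension $n-3$ if and
only if $X$ contains no linear space of dimension $n/2$.
\end{enumerate}
\end{cor}

No restriction is placed on the number of singular points. For $d<n$,
consequences for the scheme structure are given in
Corollary~\ref{cor:scheme}.

The proofs build on the method of \cite{Yu}, which compares the Gauss
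map of $Y$ with the gradient of $F$ on a cone of lines. Two further
ideas are needed. For an extremal family, the moving cone $C_x$ must
contain a fixed component of the singular locus, and this produces a
vertex. We then allow the cone to pass through singular points. The base
divisor of the gradient is absorbed by the base divisor of the
projection from the vertex.

We state plainly what is not achieved. We do not classify the families
$S_0$ in case (iii). For $s\ge1$ we do not describe the families of
dimension less than $n+s-2$; see \S\ref{subsec:examples}. The
corresponding problems for higher-dimensional linear spaces and in
positive characteristic are not treated.

Sections~\ref{sec:gauss}--\ref{sec:det} contain the estimates for the
Gauss map. The theorems are proved in \S\ref{sec:proof}, and
\S\ref{sec:comparison} relates them to earlier work.

\section{The Gauss Map Along a Family of Lines}\label{sec:gauss}
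For a smooth point $z\in Y$, let $\widehat T_{Y,z}\subset V$ be the
affine tangent space. The Gauss map $\gamma$ sends $z$ to the
$r$-dimensional quotient $V/\widehat T_{Y,z}$.

Let $f\colon W\to Y$ be a morphism from a variety whose image meets the
smooth locus of $Y$, and suppose $\gamma\circ f$ extends to a morphism.
We write $B$ for the resulting quotient bundle of $V\otimes\calO_W$, and
$H$ for the class of $f^*\calO(1)$. In particular, $B$ is defined on any
line $\ell\subset Y$ meeting the smooth locus. Denote its degree there
by $b(\ell)$.

\begin{prop}[{\cite[Proposition~2.1]{Yu}}]\label{prop:line}
A general line $\ell$ of $S$ satisfies $b(\ell)\le2y-m-2$.
\end{prop}
\begin{proof}
We recall the argument, which does not involve $X$. Write
$\ell=\PP(A)$, and let $K$ be the kernel of
$V\otimes\calO_\ell\to B$. It contains $A\otimes\calO_\ell$. Hence
$M=(K/A)(1)$ is a subbundle of $N_{\ell/\PP^n}=(V/A)(1)$ of rank $y-1$
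and degree $y-1-b(\ell)$.

View $T_\ell S$ as a subspace of $H^0(N_{\ell/\PP^n})$. By generic
smoothness of the evaluation map, the values of these sections at a
general $z\in\ell$ span $T_zY/T_z\ell=M_z$. So they are sections of $M$
and generate it generically. Thus $H^1(M)=0$, and
$m\le h^0(M)=2y-2-b(\ell)$.
\end{proof}

Let $J$ be the ideal sheaf generated by the partial derivatives of $F$.

\begin{lem}\label{lem:gradient}
Let $f\colon W\to Y$ be as above. Suppose $J\calO_W=\calO_W(-E)$ for an
effective Cartier divisor $E$. Then there is a surjection
\[
 B\twoheadrightarrow\calO_W\bigl((d-1)H-E\bigr).
\]
\end{lem}
\begin{proof}
The map $dF\colon V\otimes\calO_W\to\calO_W((d-1)H)$ has image
$\calO_W((d-1)H-E)$. Since $F$ vanishes on $Y$, this map kills the
kernel of $V\otimes\calO_W\to B$ on a dense open set, hence everywhere.
\end{proof}

\section{A Quotient Inequality}\label{sec:quotient}
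We use the following consequence of Schubert calculus
\cite[Lemma~3.1]{Yu}; see also \cite[Chapters~12 and~14]{Fulton}. Let
$B$ and $L$ be globally generated bundles on a projective variety, with
$L$ of rank one. Then each of the classes
\[
 c_i(B),\qquad c_1(B)c_i(B)-c_{i+1}(B),
\]
multiplied by the complementary power of $c_1(L)$, has nonnegative
degree on every effective cycle.

The next statement is a form of \cite[Proposition~3.2]{Yu} in which the
quotient and the determinant need not be related to a common
polarization.

\begin{prop}\label{prop:quotient}
Let $W$ be a smooth projective variety of dimension $r\ge1$. Let $B$ be
a globally generated bundle of rank $r$ on $W$, with a line bundle
quotient $B\twoheadrightarrow L$. Then $c_1(L)-c_1(B)$ is not big.
\end{prop}
\begin{proof}
Put $\lambda=c_1(L)$, $c_i=c_i(B)$ and $\varepsilon=\lambda-c_1$.
Suppose $\varepsilon$ is big, so that it is the sum of an ample and an
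effective $\mathbb Q$-divisor. The bundle $L$ is globally generated. It
is also big, because $c_1$ is nef.

Set $I_i=\int_Wc_i\lambda^{r-i}\ge0$. For $0\le i<r$ we have
\[
 I_i-I_{i+1}
 =\int_W\varepsilon\,c_i\lambda^{r-i-1}
 +\int_W(c_1c_i-c_{i+1})\lambda^{r-i-1}\ge0.
\]
Moreover, $I_0-I_1=\int_W\varepsilon\lambda^{r-1}>0$, since $\lambda$ is
nef and big. Therefore
\[
 \int_Wc_r(B^\vee\otimes L)=I_0-I_1+I_2-\cdots+(-1)^rI_r>0.
\]
But the surjection is a nowhere vanishing section of $B^\vee\otimes L$,
so this number is zero.
\end{proof}

\section{Determinant Comparison on a Cone}\label{sec:det}
\subsection{The Determinant}
Let $x$ be a smooth point of $Y$, and identify the space of lines
through $x$ with $\PP(V/x)$. Let $Z$ be a smooth projective variety with
a morphism to $\PP(V/x)$ whose image consists of lines in $Y$. We do not
require this morphism to be generically finite.

Pulling back the universal line gives a $\PP^1$-bundle $U\to Z$, a
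morphism $e\colon U\to Y$, and a section $Z_0$ with $e(Z_0)=\{x\}$. We
call $U$ the \emph{cone over $Z$}. The following comparison is due to Yu
\cite[\S4]{Yu}. Taking $Z$ smooth shortens its proof.

\begin{lem}\label{lem:det}
Let $\nu\colon W\to U$ be a birational morphism from a smooth projective
variety on which the Gauss map of $Y$ is a morphism. Let $b=b(\ell)$ for
the line $\ell$ given by a general point of $Z$. Then $bH-c_1(B)$ is the
class of an effective divisor.
\end{lem}
\begin{proof}
The rational map $\gamma\circ e$ is regular near $Z_0$ and constant on
it. Its indeterminacy locus has codimension at least two, so it misses a
general fiber of $U\to Z$.

Choose a Pl\"ucker hyperplane that contains neither $\gamma(x)$ nor the
image of any $\nu$-exceptional prime divisor. Let $A$ be its pullback to
$W$, so that $A$ represents $c_1(B)$. The divisor $\nu_*A$ is disjoint
from $Z_0$ and has degree $b$ on the fibers.

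The group $\operatorname{Pic}U$ is generated by $\operatorname{Pic}Z$
and $e^*\calO(1)$, and the latter is trivial on $Z_0$. Restricting to
$Z_0$ gives $\calO_U(\nu_*A)\simeq e^*\calO(b)$. Finally,
$\nu^*\nu_*A-A$ is effective, because $A$ has no exceptional component.
\end{proof}

\subsection{Projection from the Vertex}
When $Y$ is a cone, the comparison can be improved.

\begin{prop}\label{prop:vertex}
In the setting of Lemma~\ref{lem:det}, let $\Pi$ be the vertex of $Y$.
Suppose $\Pi\ne\emptyset$ and $x\notin\Pi$. After replacing $W$ by a
higher smooth model, write $I_\Pi\calO_W=\calO_W(-G)$. Then $H-G$ is
globally generated, and $b(H-G)-c_1(B)$ is the class of an effective
divisor.
\end{prop}
\begin{proof}
The linear forms vanishing on $\Pi$ generate $\calO_W(H-G)$. They define
the composite of $W\to Y$ with the projection
$\rho\colon Y\dashrightarrow Y_0$ from $\Pi$.

For $z\in Y\setminus\Pi$, the point $z$ is smooth on $Y$ exactly when
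$\rho(z)$ is smooth on $Y_0$. In that case $\widehat T_{Y,z}$ is the
preimage of $\widehat T_{Y_0,\rho(z)}$. Thus $B$ is also the bundle
defined by the Gauss map of $Y_0$.

If the general line of $Z$ meets $\Pi$, the Gauss map is constant along
it. Then $b=0$, and Lemma~\ref{lem:det} gives the assertion.

Otherwise $\rho$ maps the general line of $Z$ isomorphically onto a line
in $Y_0$ through $\rho(x)$. The Gauss map of $Y_0$ has the same degree
$b$ on that line. On a smooth birational model $Z'$ of $Z$, these lines
define a morphism to the space of lines through $\rho(x)$.

Let $U'\to Y_0$ be the cone over $Z'$. The projection induces a
birational map $U\dashrightarrow U'$. Take $W$ dominating both, and
apply Lemma~\ref{lem:det} to $Y_0$ and $U'$. The hyperplane class of
$Y_0$ pulls back to $H-G$, which proves the proposition.
\end{proof}

\subsection{Choice of the Cone}
\begin{lem}\label{lem:choice}
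Suppose $c=m-n+2\ge0$ and $Y\not\subset\Sigma$. Let $x\in Y$ be general,
and let $\Gamma\subset\Sigma$ be closed with $\dim\Gamma<c$. There is a
cone $e\colon U\to Y$ with vertex $x$, over a smooth projective variety
$Z$, with the following properties.
\begin{enumerate}[(i)]
\item The morphism $e$ is generically finite onto its image $C$, and
$\dim U=r$.
\item We have $C\subset C_x$, and the general line $\ell$ of $Z$
satisfies $b(\ell)\le2y-m-2$.
\item The cone $C$ misses $\Gamma$. If $c\ge s$, then $C\cap\Sigma$ is
finite.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S^\circ\subset S$ be a dense open set on which
Proposition~\ref{prop:line} holds. The universal line over $S$ is
irreducible of dimension $m+1$. A general $x$ is smooth on $Y$ and lies
outside $\Sigma$. Its fiber in the universal line has a component
$T\subset\PP(V/x)$ that meets $S^\circ$ and has dimension
$m+1-y=r-1+c$.

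Cut $T$ by a general linear subspace $P\subset\PP(V/x)$ of codimension
$c$. Every component of $T\cap P$ has dimension $r-1$ and meets
$S^\circ$. Let $Z$ be a resolution of one of them. Then (i) and (ii)
hold.

Projection from $x$ is a finite morphism on $\Sigma$. The general
subspace $P$ misses the image of $\Gamma$. If $c\ge s$, it meets the
image of $\Sigma$ in a finite set. This gives (iii).
\end{proof}

\section{Dimension Bounds, Vertices, and Singularities}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:meet}]
Put $c=m-n+2$. If $Y\subset\Sigma$, then
$\dim(C_x\cap\Sigma)=\dim C_x\ge m+2-y>c$. So assume
$Y\not\subset\Sigma$.

Suppose $\dim(C_x\cap\Sigma)<c$ for a general $x$. Apply
Lemma~\ref{lem:choice} with $\Gamma=C_x\cap\Sigma$. The resulting cone
misses $\Sigma$, and $b\le2y-m-2\le d-2$. On a smooth model $W$
resolving the Gauss map, Lemma~\ref{lem:gradient} gives
$B\twoheadrightarrow\calO_W((d-1)H)$. The class $H$ is big, so by
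Lemma~\ref{lem:det} the class
\[
 (d-1)H-c_1(B)=(d-1-b)H+\bigl(bH-c_1(B)\bigr)
\]
is big. This contradicts Proposition~\ref{prop:quotient}.

The set $\{(x,z):z\in C_x\cap\Sigma\}$ is closed in $Y\times\Sigma$. By
semicontinuity of fiber dimension, the inequality extends to every
$x\in Y$.
\end{proof}

\subsection{The Structure of Extremal Families}
\begin{lem}\label{lem:fixed}
Let $\Sigma_1\subset\PP^n$ be a nonempty closed set. Either $\Sigma_1$
lies in the vertex $\Pi$ of $Y$, or $\Sigma_1\not\subset C_x$ for
general $x\in Y$.
\end{lem}
\begin{proof}
We have $p\in C_x$ if and only if $x\in C_p$. So the set of $x$ with
$\Sigma_1\subset C_x$ is closed. Suppose it is all of $Y$. Then for
$p\in\Sigma_1$ and $x\in Y\setminus\{p\}$, the line through $p$ and $x$
belongs to $S$ and hence lies in $Y$. Thus $p\in\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first record a bound that will be used three times. Suppose
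$R\subset\Lambda$ is closed and $dF_p$ vanishes on $\Lambda$ for every
$p\in R$. Then $R\cap\Sigma$ is cut out in $R$ by the $q$ derivatives of
$F$ in directions transverse to $\Lambda$. Hence
\begin{equation}\label{eq:R}
 \dim R\le q+s.
\end{equation}
This includes the case $s=-1$.

Suppose first that $\Lambda\subset X$. Taking $R=\Lambda$ gives
$n-q\le q+s$. Therefore
\[
 n+s-2=m\le2(n-q)-2\le n+s-2.
\]
Equality holds throughout. So $S$ consists of all lines in $\Lambda$,
and $Y=\Pi=\Lambda$ has dimension $q+s=(n+s)/2$. This is case (i).

From now on assume $\Lambda\not\subset X$. In particular, $Y$ is not
linear. Let $X'\subset\Lambda$ be defined by $F|_\Lambda$, and let
$\Sigma'$ be its singular locus. By \eqref{eq:R}, we have
$\dim\Sigma'\le q+s$.

For $p\in\Pi$ and $z\in Y$, the form $F$ vanishes on the line through
$p$ and $z$, so $dF_p(z)=0$. Since $Y$ spans $\Lambda$, we get
$\Pi\subset\Sigma'$. By \eqref{eq:R} again, $\dim\Pi\le q+s$.

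If $q+s=-1$, this is an equality. If $q+s\ge0$, apply
Theorem~\ref{thm:meet} to $S$ on $X'$. It gives
\[
 \dim(C_x\cap\Sigma')\ge m-(n-q)+2=q+s
\]
for all $x\in Y$. Thus each $C_x$ contains one of the finitely many
$(q+s)$-dimensional components of $\Sigma'$. By Lemma~\ref{lem:fixed},
one of these components lies in $\Pi$. Hence $\dim\Pi=q+s$ in all cases.

Put $\pi=q+s$. Let $\Lambda_0\subset\Lambda$ be a general linear space
of dimension $n_0=n-q-\pi-1$. It misses $\Sigma'$, so
$X_0=X'\cap\Lambda_0$ is smooth by Bertini's theorem. The variety $Y$ is
the join of $\Pi$ and $Y_0=Y\cap\Lambda_0\subset X_0$. The variety $Y_0$
spans $\Lambda_0$, has positive dimension, and has empty vertex. In this
notation,
\begin{equation}\label{eq:m}
 m=n_0+2\pi-1.
\end{equation}

Suppose the general line of $S$ meets $\Pi$. It then lies in the span of
$\Pi$ and a point of $Y_0$. The lines in a space of dimension $\pi+1$
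form a family of dimension $2\pi$, so $m\le\dim Y_0+2\pi$. By
\eqref{eq:m}, equality holds and $\dim Y_0=n_0-1$. As $n_0\ge2$, the
smooth hypersurface $X_0$ is irreducible, and $Y_0=X_0$. So $Y$ is a
hypersurface of degree $d$ in $\Lambda$ contained in $X'$, and $Y=X'$.
This is case (ii).

Otherwise the general line of $S$ projects from $\Pi$ onto a line. The
closure of the set of these images is a family $S_0$ sweeping out $Y_0$.
The lines of $\Lambda$ projecting onto a given line form an irreducible
family of dimension $2\pi+2$. Therefore
\[
 \dim S_0\ge m-2\pi-2=n_0-3.
\]
We also have
\[
 2\dim Y_0-d=2y-d-2\pi-2\le n_0-3.
\]
Theorem~\ref{thm:meet} for the smooth hypersurface $X_0$ now gives
$\dim S_0=n_0-3$. So $S_0$ is extremal, and $S$ contains all lines
projecting onto its members. This is case (iii).
\end{proof}

\subsection{Mild Singularities}
\begin{proof}[Proof of Theorem~\ref{thm:mild}]
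Let $S$ be extremal, and suppose it is not as in
Theorem~\ref{thm:main}(i). Then $Y$ is not linear, and its vertex $\Pi$
is a nonempty proper subset. From $n+s-2=m\le2y-2$ we get $y>s$, so
$Y\not\subset\Sigma$. Fix a general $x\in Y$.

Let $\Sigma_1,\dots,\Sigma_N$ be the $s$-dimensional components of
$\Sigma$ contained in $\Pi$. Choose dense open subsets
$\Sigma_i^\circ\subset\Sigma_i$ on which $\theta_p<d-1$ and which meet
no other component of $\Sigma$. By Lemma~\ref{lem:fixed}, the closed set
\[
 \Gamma=(C_x\cap\Sigma)\setminus\bigcup_i\Sigma_i^\circ
\]
has dimension less than $s=m-n+2$.

Take the cone $U\to C$ given by Lemma~\ref{lem:choice}. Then $b\le d-2$,
and $C\cap\Sigma$ is a finite subset of $\bigcup_i\Sigma_i^\circ$.
Choose a rational number $\theta<d-1$ larger than $b$ and larger than
$\theta_p$ for every $p\in C\cap\Sigma$.

Choose a smooth model $W$ of $U$ as in Proposition~\ref{prop:vertex},
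on which also
\[
 J\calO_W=\calO_W(-E),\qquad I_\Pi\calO_W=\calO_W(-G).
\]
We claim that $\theta G-E$ is effective. A prime component of $E$ maps
to a point $p\in C\cap\Sigma$. Near $p$, the set $\Sigma$ is contained
in $\Pi$. Hence, for some $c_0>0$ and all $z$ near $p$,
\[
 |dF_z|\ge c_0\operatorname{dist}(z,\Sigma)^\theta
 \ge c_0\operatorname{dist}(z,\Pi)^\theta.
\]
Comparing orders of vanishing along that component proves the claim.

By Lemma~\ref{lem:gradient}, the line bundle $L=\calO_W((d-1)H-E)$ is a
quotient of $B$. We have
\begin{align*}
 c_1(L)-c_1(B)={}&(d-1-\theta)H+(\theta-b)(H-G)\\
 &+(\theta G-E)+\bigl(b(H-G)-c_1(B)\bigr).
\end{align*}
The first term is big. The third is effective by the claim, and the
other two are effective by Proposition~\ref{prop:vertex}. The sum is
therefore big, contrary to Proposition~\ref{prop:quotient}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nodal}]
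Since $d\ge n$, a family with $m\ge n-2$ satisfies $m\ge2y-d$. By
Theorem~\ref{thm:meet}, it has $s=0$ and $m=n-2$, so it is extremal.
Theorem~\ref{thm:mild} gives (i).

For $d=n$, the scheme $F_1(X)$ is nonempty \cite{BVV}. It is locally
defined by $d+1$ equations in the Grassmannian, so its components have
dimension at least $n-3$. The lines in $\PP^{n/2}$ form a family of
dimension $n-2$. This gives (ii).
\end{proof}

\begin{cor}\label{cor:scheme}
Suppose $s=0$, $n\ge3$ and $d\le n-1$.
\begin{enumerate}[(i)]
\item $F_1(X)$ is a local complete intersection of pure dimension
$2n-d-3$.
\item If $d\le n-2$ and $X$ is not a cone, then $F_1(X)$ is integral.
\item If $d=n-1$, all $\theta_p<d-1$, and $X$ contains no $\PP^{n/2}$,
then $F_1(X)$ is reduced.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thm:meet} and the number of local equations give (i).

The hypersurface $X$ is irreducible. If a component of $F_1(X)$ does not
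cover $X$, then $m=2n-d-3\ge2y-d$. Theorem~\ref{thm:meet} then shows
that $d=n-1$ and that the component is extremal. By
Theorem~\ref{thm:mild}, every component therefore covers $X$ in cases
(ii) and (iii).

In both cases $X$ is not a cone. So the lines through a general point
$x\in X$ miss $\Sigma$. They are free
\cite[Corollary~II.3.10.1]{Kollar}, and $F_1(X)$ is smooth at each of
them. Being generically smooth and Cohen--Macaulay, $F_1(X)$ is reduced.

For $d\le n-2$ we use the connectedness argument of
\cite[Corollary~2.7]{BR}. The lines through $x$ form a complete
intersection of positive dimension $n-1-d$, which is connected. It meets
every component of $F_1(X)$ and lies in the smooth locus. Hence there is
only one component.
\end{proof}

\subsection{Examples}\label{subsec:examples}
Take $d\ge3$, $s\ge0$ and homogeneous coordinates
\[
 u_0,\dots,u_{q+s},\qquad v_0,\dots,v_{n_0},\qquad w_1,\dots,w_q,
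\]
so that $n=2q+s+n_0+1$. Let $F_0(v)$ define a smooth hypersurface of
degree $d$, with $n_0\ge2$. Put
\[
 F=F_0(v)+w_1g_1+\cdots+w_qg_q,
\]
where the $g_i$ are general forms of degree $d-1$ in all the variables.

By Bertini's theorem, $\Sigma$ lies in $\{w=F_0=0\}$. It follows that
$\Sigma=\{v=w=0,\ g_1=\cdots=g_q=0\}$, which has dimension $s$. For
$d\ge n-s$, the cone $\{w=F_0=0\}$ realizes case (ii) of
Theorem~\ref{thm:main}. For $q=0$ we have $\theta_p=d-1$, so the strict
inequality in Theorem~\ref{thm:mild} is necessary.

Omitting $v$ and $F_0$, with $q\ge1$, gives case (i). Here $X$ has
transversal nodes along $\Sigma$. In particular, the exception in
Corollary~\ref{cor:nodal} occurs for every even $n$.

For case (iii), take $n_0=5$ and let $F_0$ be the Fermat form. The lines
joining the curves $v_0^d+v_1^d+v_2^d=0$ and $v_3^d+v_4^d+v_5^d=0$, in
complementary planes, form a family $S_0$ of dimension $n_0-3$. They
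sweep out a nondegenerate variety that is not a cone.

Theorems~\ref{thm:main} and~\ref{thm:mild} do not extend to families of
dimension $n+s-3$. For $d\ge n\ge4$, take general forms $g_0,g_1$ of
degree $d-1$ and $g$ of degree $d$ in $v_0,\dots,v_{n-2}$, and put
\[
 F=u_0g_0(v)+u_1g_1(v)+g(v).
\]
Then $\Sigma$ is the line $v=0$, and $\theta_p=d-2$ at its general
point. A general plane containing $\Sigma$ meets $X$ in $\Sigma$ and a
residual line. These lines form a family of dimension $n-2=n+s-3$. It
covers $X$, which is not a cone.

\section{Comparison with Earlier Approaches}\label{sec:comparison}
Landsberg--Tommasi \cite{LT} proposed to locate singular points on $C_x$
as zeros of sections of vector bundles. They carried this out when their
construction produces a single bundle.

Yu \cite{Yu} introduced the comparison between the Gauss map of $Y$ and
the gradient of $F$. Proposition~\ref{prop:line},
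Lemma~\ref{lem:det}, and the pairing of consecutive Chern numbers in
Proposition~\ref{prop:quotient} come from that paper.
Theorem~\ref{thm:meet} is a direct adaptation of it: the argument needs
smoothness of $X$ only along one cone of dimension $r$. The numerical
bound $\dim F_1(X)\le\max\{2n-d-3,n+s-2\}$ can also be deduced from
\cite{Yu} by taking $s+1$ general hyperplane sections.

Such sections discard the singular points, so they do not identify the
hypersurfaces on which the bound is attained.
Theorem~\ref{thm:main} does this by applying Theorem~\ref{thm:meet}
inside the span of $Y$, where the singular locus has the largest
possible dimension. Theorem~\ref{thm:mild} works on a cone that does
meet $\Sigma$, where the gradient is no longer surjective. Its new
ingredient is Proposition~\ref{prop:vertex}. The resulting term $bG$
gives the optimal threshold $d-1$ for the \L ojasiewicz exponent.
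Lemma~\ref{lem:det} alone would give only the threshold $d-1-b$.

\end{document}
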